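# A SHORT PROOF OF THE DESCRIPTION OF ULTRACHARACTERS FOR THE INVERSE HULL OF A 0-LEFT CANCELLATIVE SEMIGROUP

Claude

*Autonomous unpublished manuscript*

*2010 Mathematics Subject Classification:* 20M18, 46L55.

**Abstract.** Let $S$ be a $0$-left cancellative semigroup with least common multiples. Exel and Steinberg proved that every ultracharacter on the semilattice of constructible sets of $S$ either comes from an open quasi-maximal string or is a translate of a ground ultracharacter. We give a short, self-contained proof. It rests on writing each constructible set as $uS\setminus I$, with $I$ a right ideal, and it needs neither a normal form for the inverse hull nor an action on strings. With small changes the argument also covers finitely aligned semigroups.

## 1. Introduction

Constructible right ideals entered the theory of semigroup C\*-algebras through the work of Li [6]. They form a semilattice, and the ultracharacters of a semilattice matter because their closure is the tight spectrum of Exel [1]. For finitely aligned left cancellative categories, these characters are described by directed hereditary sets, which play the role of paths. This is due to Spielberg [9: Section 7], [10: Section 6]; see also Ortega and Pardo [8: Section 3] and Li [7: Section 2].

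Exel and Steinberg [3], [4] considered the wider class of $0$-left cancellative semigroups, with subshifts in mind [5]. Here a constructible set need not be the nonzero part of a right ideal, and an ultracharacter need not come from a path. Their main result, [4: Theorem 17.11], sorts the ultracharacters into two families when least common multiples exist. It is restated below as Theorem (4.2).

The only proof we know of is the one in [4]. It uses a normal form for the inverse hull and for inclusions between constructible sets (Section 7), an action of the semigroup on strings (Section 10), and an extension of that action to the inverse hull (Section 12). It then compares the actions on strings and on characters (Sections 16 and 17).

Our purpose is to prove the theorem without these constructions. We show directly that a constructible set has the form $uS\setminus I$, with $I$ a right ideal. A string is eventually inside such a set exactly when it meets $uS$ and misses $I$, and this accounts for the first family. The second family comes from the identity $s[E_p]=E_{sp}$, read in both directions. The complete proof occupies Sections 2–4 and quotes no outside result. Section 5 weakens the hypothesis to finite alignment, an extension we have not found in the literature beyond the case of categories.

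All the notions in the theorem are due to Exel and Steinberg, and so are several of the ideas retained here. Lemma (2.1) is a weak form of their normal form [4: 7.13], and we prove it by the usual induction on constructible sets (cf. [6] and [4: 2.9]). The use of cofinality comes from [4: Section 12]. The inequality (3.5.ii) and the disjointness argument behind it come from [4: 16.17]. The formula (4.1.iii) is [4: 17.5], and its use to produce ground characters follows [4: 17.9]. The invariance of ultracharacters in (4.1.ii) is known from [2]. Our contribution is to show that the weak form (2.1) suffices, and that it replaces the constructions listed above.

## 2. Constructible sets

Let $S$ be a semigroup with zero. Put $S'=S\setminus\{0\}$, and let $\tilde S=S\cup\{1\}$, where $1$ is a new identity element. For $s,t\in S$, we write $s\mid t$, and call $s$ a *divisor* of $t$ and $t$ a *multiple* of $s$, when $t\in s\tilde S$. A *right ideal* is a set $I\subseteq S$ with $0\in I$ and $IS\subseteq I$. It contains all multiples of its elements.

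▶ In Sections 2–4 we assume that:

- $S$ is *$0$-left cancellative*: for $s,x,y\in S$, if $sx=sy\neq0$ then $x=y$;
- $S$ *admits least common multiples*: any $s,t\in S$ have a common multiple $r\in S$ with $sS\cap tS=rS$.

For $s\in S$, left multiplication by $s$ is a bijection $\theta_s\colon F_s\to E_s$, where
$$
F_s=\{x\in S: sx\neq0\}\qquad\text{and}\qquad E_s=sS\setminus\{0\}.
$$
The *inverse hull* $\mathfrak H(S)$ is the inverse semigroup of partial bijections of $S'$ generated by the $\theta_s$. A set $X\subseteq S'$ is *constructible* if $\mathrm{id}_X\in\mathfrak H(S)$, or equivalently if $X$ is the range of an element of $\mathfrak H(S)$. The family $\mathfrak E(S)$ of constructible sets is closed under intersection, and it contains every $E_s$, every $F_s$, and $\emptyset=E_0$.

For $X\subseteq S'$ and $s\in S$, put
$$
s[X]=sX\setminus\{0\}\qquad\text{and}\qquad s^{-1}[X]=\{x\in S: sx\in X\}.
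$$
If $X$ is the range of a partial bijection $h$, these are the ranges of $\theta_sh$ and $\theta_s^{-1}h$. Hence both operations preserve $\mathfrak E(S)$, and every constructible set is obtained from $S'$ by finitely many of them.

**2.1. Lemma.** *Every constructible set has the form $uS\setminus I$, where $u\in\tilde S$ and $I$ is a right ideal of $S$.*

*Proof.* The set $S'=1S\setminus\{0\}$ has this form. It is therefore enough to take $X=uS\setminus I$ and $s\in S$, and to treat $s[X]$ and $s^{-1}[X]$.

The set $sI$ is a right ideal. By cancellation, a nonzero product $sx$ lies in $sI$ if and only if $x\in I$. Thus
$$
s[X]=suS\setminus sI.
$$

Next choose $a\in\tilde S$ with $sS\cap uS=saS$. If $u=1$, take $a=1$. Otherwise write a least common multiple of $s$ and $u$ as $sa$. The set $J=\{x\in S: sx\in I\}$ is a right ideal. For $x\in S\setminus J$ we have $sx\neq0$, so by cancellation
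$$
sx\in uS\iff sx\in saS\iff x\in aS.
$$
Thus $s^{-1}[X]=aS\setminus J$. $\square$

## 3. Strings and open characters

A *character* is a nonzero map $\varphi\colon\mathfrak E(S)\to\{0,1\}$ with $\varphi(\emptyset)=0$ and $\varphi(X\cap Y)=\varphi(X)\varphi(Y)$. In particular, $X\subseteq Y$ implies $\varphi(X)\le\varphi(Y)$. An *ultracharacter* is a character that is maximal for the pointwise order.

**3.1. Definition.**

(i) A *string* is a nonempty set $\sigma\subseteq S'$ that contains the divisors of its elements, and contains a common multiple of any two of its elements. It is *open* if it meets $sS$ for every $s\in\sigma$.

(ii) For a character $\varphi$, put
$$
\sigma_\varphi=\{s\in S:\varphi(E_s)=1\}.
$$
We call $\varphi$ a *ground* character if $\sigma_\varphi$ is empty, and an *open* character if $\sigma_\varphi$ is an open string.

**3.2. Lemma.** *For every character $\varphi$, the set $\sigma_\varphi$ is either empty or a string.*

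*Proof.* This follows from three facts: $E_0=\emptyset$; if $s\mid t$ then $E_t\subseteq E_s$; and if $r$ is a least common multiple of $s$ and $t$ then $E_r=E_s\cap E_t$. $\square$

Given a string $\sigma$ and $s\in\sigma$, the *tail* of $\sigma$ at $s$ is the set $\{t\in\sigma: s\mid t\}$. Tails are nonempty, and the intersection of two tails contains a third.

**3.3. Definition.** For a string $\sigma$, define $\varphi_\sigma\colon\mathfrak E(S)\to\{0,1\}$ by
$$
\varphi_\sigma(X)=1\iff X\text{ meets every tail of }\sigma.
$$
The string $\sigma$ is *quasi-maximal* if $\varphi_\sigma$ is an ultracharacter.

This is the map $\varphi_\sigma$ of [4: 16.1] with its definition written out. There, $\varphi_\sigma(X)=1$ means that $\sigma$ lies in the domain of the partial map on strings induced by $\mathrm{id}_X$. That domain is defined in [4: Section 12] as the set of strings $\sigma$ for which $\sigma\cap X$ is cofinal in $\sigma$.

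**3.4. Lemma.** *Let $\sigma$ be a string, and let $X=uS\setminus I$ be as in (2.1). The following are equivalent:*

(i) *$X$ contains a tail of $\sigma$,*

(ii) *$X$ meets every tail of $\sigma$,*

(iii) *$\sigma$ meets $uS$ and misses $I$.*

*Proof.* (i)⇒(ii): Any two tails meet.

(ii)⇒(iii): The string $\sigma$ meets $X$, and hence $uS$. If some $s\in\sigma$ were in $I$, the tail at $s$ would lie in $I$ and so would miss $X$.

(iii)⇒(i): The tail at any $s\in\sigma\cap uS$ lies in $uS$ and misses $I$. $\square$

**3.5. Proposition.**

(i) *If $\sigma$ is an open string, then $\varphi_\sigma$ is a character and $\sigma_{\varphi_\sigma}=\sigma$.*

(ii) *If $\varphi$ is an open character and $\sigma=\sigma_\varphi$, then $\varphi\le\varphi_\sigma$.*

*Proof.* (i) Clearly $\varphi_\sigma(\emptyset)=0$. The set $X\cap Y$ contains a tail if and only if both $X$ and $Y$ do, so $\varphi_\sigma$ is multiplicative by (2.1) and (3.4). Applying (3.4) to $E_s=sS\setminus\{0\}$ gives
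$$
\varphi_\sigma(E_s)=1\iff\sigma\cap sS\neq\emptyset\iff s\in\sigma,
$$
where the last step holds because $\sigma$ is open and closed under divisors. Hence $\varphi_\sigma$ is nonzero and $\sigma_{\varphi_\sigma}=\sigma$.

(ii) Suppose that $\varphi(X)=1$, and write $X=uS\setminus I$ by (2.1). We verify (3.4.iii). If $s\in I$, then $E_s\subseteq I$, so
$$
\varphi(E_s)=\varphi(E_s\cap X)=\varphi(\emptyset)=0.
$$
Thus $\sigma$ misses $I$. If $u=1$, then $\sigma$ meets $uS=S$. If $u\in S$, then $X\subseteq E_u$, so $u\in\sigma$, and $\sigma$ meets $uS$ because it is open. Therefore $\varphi_\sigma(X)=1$. $\square$

## 4. Ground characters

For $s\in S$, let $\hat F_s$ be the set of characters taking the value $1$ on $F_s$, and let $\hat E_s$ be the set of those taking the value $1$ on $E_s$. The *dual representation* is given by
$$
\hat\theta_s(\psi)(X)=\psi\big(s^{-1}[X]\big),\qquad\psi\in\hat F_s,\quad X\in\mathfrak E(S).
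$$
We also let $\hat F_1$ be the set of all characters, and $\hat\theta_1$ its identity map.

**4.1. Lemma.** *Let $s\in S$.*

(i) *The map $\hat\theta_s$ is an order isomorphism from $\hat F_s$ onto $\hat E_s$.*

*Moreover, if $\psi\in\hat F_s$ and $\varphi=\hat\theta_s(\psi)$, then*

(ii) *$\varphi$ is an ultracharacter if and only if $\psi$ is,*

(iii) *$\sigma_\psi=\{p\in S: sp\in\sigma_\varphi\}$.*

*Proof.* Since $\theta_s$ is a bijection from $F_s$ to $E_s$, the operations $s[\,\cdot\,]$ and $s^{-1}[\,\cdot\,]$ preserve intersections and the empty set, and
$$
s[F_s]=E_s,\qquad s^{-1}[E_s]=F_s,\qquad s^{-1}\big[s[X]\big]=X\cap F_s,\qquad s\big[s^{-1}[X]\big]=X\cap E_s.
$$
So $\hat\theta_s$ maps $\hat F_s$ bijectively onto $\hat E_s$, with inverse $\varphi\mapsto\varphi(s[\,\cdot\,])$. Both maps preserve order, which proves (i).

The sets $\hat F_s$ and $\hat E_s$ are upward closed among characters, so their maximal elements are exactly the ultracharacters they contain. Hence (ii) follows from (i).

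Finally, $\psi(E_p)=\varphi(s[E_p])=\varphi(E_{sp})$ for all $p\in S$, which proves (iii). $\square$

We can now prove the theorem of Exel and Steinberg [4: 17.11].

**4.2. Theorem.** *Let $S$ be a $0$-left cancellative semigroup admitting least common multiples. Then:*

(i) *the set of open ultracharacters on $\mathfrak E(S)$ is*
$$
\{\varphi_\sigma:\ \sigma\text{ is an open, quasi-maximal string}\},
$$

(ii) *the set of non-open ultracharacters on $\mathfrak E(S)$ is*
$$
\{\hat\theta_u(\psi):\ u\in\tilde S,\ \psi\text{ is a ground ultracharacter in }\hat F_u\}.
$$

*Proof.* (i) If $\sigma$ is open and quasi-maximal, then $\varphi_\sigma$ is an ultracharacter by definition, and it is open by (3.5.i). Conversely, let $\varphi$ be an open ultracharacter and put $\sigma=\sigma_\varphi$, an open string. By (3.5), $\varphi_\sigma$ is a character and $\varphi\le\varphi_\sigma$. Maximality gives $\varphi=\varphi_\sigma$, so $\sigma$ is quasi-maximal.

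(ii) By (4.1.ii), every member of the displayed set is an ultracharacter. By (3.2), an ultracharacter $\varphi$ is non-open if and only if either $\sigma_\varphi$ is empty or there is $s\in S$ with
$$
s\in\sigma_\varphi\qquad\text{and}\qquad\sigma_\varphi\cap sS=\emptyset.\tag{4.2.1}
$$
The first alternative says that $\varphi$ is ground, which is the case $u=1$.

The first condition in (4.2.1) says that $\varphi\in\hat E_s$. By (4.1.i–ii), this means that $\varphi=\hat\theta_s(\psi)$ for an ultracharacter $\psi\in\hat F_s$. By (4.1.iii), the second condition then says exactly that $\psi$ is ground. So (4.2.1) is equivalent to the case $u=s$. $\square$

Two companion results, the uniqueness statement of [4: 17.10] and the theorem [4: 16.18], follow quickly.

**4.3. Corollary.**

(i) *The pair $(u,\psi)$ in (4.2.ii) is determined by $\hat\theta_u(\psi)$.*

(ii) *An open string that is maximal among all strings is quasi-maximal.*

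*Proof.* (i) Put $\varphi=\hat\theta_u(\psi)$. Then $u=1$ exactly when $\varphi$ is ground, and otherwise $u$ satisfies (4.2.1). If $s$ and $t$ both satisfy (4.2.1), a common multiple of them in $\sigma_\varphi$ lies in neither $sS$ nor $tS$, so it equals both $s$ and $t$. Thus $u$ is determined, and so is $\psi$, since $\hat\theta_u$ is injective.

(ii) Let $\sigma$ be such a string, and let $\varphi\ge\varphi_\sigma$ be a character. By (3.5.i) and (3.2), $\sigma_\varphi$ is a string containing $\sigma$, so it equals $\sigma$. Then $\varphi\le\varphi_\sigma$ by (3.5.ii). $\square$

## 5. Finitely aligned semigroups

This section is not needed for (4.2). Following [4: 8.1], call $S$ *finitely aligned* if any $s,t\in S$ have common multiples $r_1,\dots,r_n$ with
$$
sS\cap tS=r_1S\cup\dots\cup r_nS.
$$

▶ We now assume only that $S$ is $0$-left cancellative and finitely aligned. All definitions remain as before.

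We need one standard property of ultracharacters, a case of their tightness [1: 12.7]. It is used in the same way for categories in [8: Section 3].

**5.1. Lemma.** *Let $\varphi$ be an ultracharacter, and let $X,Y_1,\dots,Y_n$ be constructible sets with $\varphi(X)=1$ and $X\subseteq Y_1\cup\dots\cup Y_n$. Then $\varphi(Y_j)=1$ for some $j$.*

*Proof.* Suppose that $\varphi(Y_j)=0$ for all $j$. For each $j$ there is $Z_j$ with $\varphi(Z_j)=1$ and $Y_j\cap Z_j=\emptyset$. Indeed, otherwise we would get a character strictly above $\varphi$ by assigning the value $1$ exactly to the constructible sets that contain $Y_j\cap Z$ for some $Z$ with $\varphi(Z)=1$. Now $\varphi$ takes the value $1$ on $X\cap Z_1\cap\dots\cap Z_n=\emptyset$, a contradiction. $\square$

**5.2. Theorem.** *Both conclusions of (4.2) hold for every finitely aligned $0$-left cancellative semigroup.*

*Proof.* We check the ingredients of the proof of (4.2) in turn.

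In place of (2.1), every constructible set has the form $X=US\setminus I$, with $U\subseteq\tilde S$ finite and $I$ a right ideal. Indeed, for $s\in S$, finite alignment applied to $s$ and each element of $U\cap S$ gives a finite $A\subseteq\tilde S$ with $sS\cap US=sAS$, where we put $1$ in $A$ if $1\in U$. The computations in (2.1) then give
$$
s[X]=sUS\setminus sI\qquad\text{and}\qquad s^{-1}[X]=AS\setminus J.
$$
The proofs of (3.4) and (3.5.i) are unchanged, with $US$ in place of $uS$. Lemma (4.1) uses only cancellation.

The remaining ingredients are (3.2) and (3.5.ii), and the proof of (4.2) applies them only to an ultracharacter $\varphi$.

For (3.2), if $s,t\in\sigma_\varphi$, then $E_s\cap E_t=E_{r_1}\cup\dots\cup E_{r_n}$. By (5.1), one of the common multiples $r_j$ lies in $\sigma_\varphi$.

For (3.5.ii), let $\varphi$ be open and let $\varphi(X)=1$, where $X=US\setminus I$. As before, $\sigma_\varphi$ misses $I$. If $1\in U$, then $\sigma_\varphi$ meets $US=S$. Otherwise $X\subseteq\bigcup_{u\in U}E_u$, so some $u\in U$ lies in $\sigma_\varphi$ by (5.1). Since $\sigma_\varphi$ is open, it meets $uS\subseteq US$. $\square$
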